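\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Rm}{\mathbb R}
\newcommand{\Tm}{\mathbb T}
\newcommand{\Zm}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\one}{\mathbf 1}
\newcommand{\fh}{\mathfrak h}
\newcommand{\calA}{\mathcal A}
\newcommand{\calB}{\mathcal B}
\newcommand{\calC}{\mathcal C}
\newcommand{\calE}{\mathcal E}
\newcommand{\calJ}{\mathcal J}

\begin{document}
\title{On existence and nonexistence of minimizers of the quantum entropy under local constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the minimization of the von Neumann entropy among density operators with prescribed local density, current and kinetic energy, on the torus and on the whole space. In dimension one, we describe the admissible constraints explicitly and obtain a unique minimizer without any regularity assumption. In every dimension $d\ge2$ the corresponding statement is false: we construct admissible constraints for which the infimum is finite and not attained. Existence is restored when the local temperature is continuous, the density and velocity are regular, and a strict feasibility condition holds. The last condition is automatic for potential flows.
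\end{abstract}

\section{Introduction}

The quantum hydrodynamics of Degond and Ringhofer \cite{DR} is modeled on Levermore's moment closure \cite{Lev}. A density operator relaxes toward an equilibrium with the same local density $n_0$, current $n_0u_0$ and kinetic energy $k_0$. The equilibrium is defined as the minimizer, under these constraints, of the von Neumann entropy
\[
S(\varrho)=\Tr s(\varrho),\qquad s(x)=x\log x-x .
\]
Similar states appear in the derivation of the Euler equations by Nachtergaele and Yau \cite{NY}. The closure requires the minimum to be attained, and we determine in which dimensions this is always so.

M\'ehats and Pinaud \cite{MP1,MP2} minimized the free energy with prescribed density, and with prescribed density and current. The energy constraint was taken up by Duboscq and Pinaud. The main theorem of \cite{DP1} states that there is a unique minimizer on the one-dimensional torus if $n_0\in H^2$ is positive, $u_0\in L^2$, and the constraints are \emph{admissible}, that is, are the moments of some density operator. The form of the one-dimensional minimizer is studied in \cite{DP3}. In \cite[Theorems 2.8 and 2.9]{DP2}, existence is asserted on $\Rm^d$, for every $d$ and for all admissible constraints with a sufficiently confined density. All three papers leave open the description of the admissible constraints.

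The difficulty is that a minimizing sequence may lose kinetic energy in the limit. In \cite[Section 4.1]{DP1}, such a loss produces a state $\varrho_1$ whose entropy is at most the infimum associated with the given $k_0$. This infimum is then minimized over all $k_0$ with the same integral while $\varrho_1$ is kept fixed, although $\varrho_1$ depends on $k_0$. We do not see how to justify this step. The argument of \cite{DP2} relies on the same passage from local to global constraints, and we use no result of these papers.

We prove three theorems.
\begin{itemize}
\item For $d=1$, we characterize the admissible constraints, and give a complete proof of existence and uniqueness with no regularity or positivity assumption (Theorem \ref{th1}).
\item For $d\ge2$, we prove existence and uniqueness for regular, strictly feasible constraints (Theorem \ref{th2}).
\item For every $d\geq2$, on $\Tm^d$ and on $\Rm^d$, we construct admissible constraints with no minimizer (Theorem \ref{th3}). This disproves the general existence statement of \cite{DP2} for $d\ge2$.
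\end{itemize}

We relax the energy constraint to an inequality, as is done for the highest moment in the classical theory \cite{HLT}. We then try to spend any unused energy by operations that preserve the density and current and do not increase $S$. In dimension one this can always be done. In higher dimensions, the unused energy may sit on a Cantor-like set where it cannot be spent. The result is a quantum counterpart of Junk's nonexistence example \cite{Junk}, which involves the fourth moment. Our construction uses the laminates and the div-curl argument of Murat and Tartar \cite{MT}, and Nash's oscillating maps \cite{Nash}.

Section \ref{prelim} fixes the setting. Section \ref{main} contains the results and an outline of their proofs, which are given in Section \ref{proofs}. The general lemmas are proved in the Appendix.

\section{Preliminaries}\label{prelim}

\paragraph{Notation.} The domain $\Omega$ is $\Tm^d=(\Rm/\Zm)^d$ or $\Rm^d$, and $B_r$ is the ball of radius $r$ centered at $0$. Inner products are antilinear in the first variable. We write $\calJ_1$ and $\calJ_2$ for the trace class and Hilbert--Schmidt operators on $L^2(\Omega)$. A density operator is a nonnegative element of $\calJ_1$, and $\calE^+$ is the set of those with finite kinetic energy.

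Every $\varrho\in\calE^+$ has a \emph{representative}: a map $\Psi\in H^1(\Omega;\fh)$, with $\fh$ a separable Hilbert space, such that the kernel of $\varrho$ is
\[
\varrho(x,x')=\langle\Psi(x'),\Psi(x)\rangle .
\]
The \emph{canonical} representative is $\Psi(x)=\sqrt\varrho(x,\cdot)$, with $\fh=L^2(\Omega)$. Conversely, every $\Psi\in H^1(\Omega;\fh)$ represents an element of $\calE^+$, and $\Psi\mapsto\varrho$ is continuous from $L^2$ to $\calJ_1$.

\paragraph{The constraints.} The density, current and kinetic energy of $\varrho$ are
\[
n[\varrho]=|\Psi|^2,\qquad n[\varrho]u[\varrho]=\Im\langle\Psi,\nabla\Psi\rangle,\qquad k[\varrho]=\tfrac12|\nabla\Psi|^2 .
\]
They are linear in $\varrho$ and do not depend on the representative. On $\{n[\varrho]>0\}$ we define, with $\Phi=\Psi/\sqrt n$, the \emph{local temperature}
\begin{equation}\label{theta}
\theta[\varrho]=\frac{2k-|\nabla\sqrt n|^2}{n}-|u|^2=|\nabla\Phi|^2-|u|^2=|\nabla\Phi-iu\Phi|^2 .
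\end{equation}
Among operators with given $n$ and $u$, it is an affine function of $\varrho$.

By \emph{constraints} we mean a triple $(n_0,u_0,k_0)$ such that $n_0\ge0$, $n_0\not\equiv0$, $\sqrt{n_0}\in H^1$, $u_0$ is a real measurable vector field on $\{n_0>0\}$, $k_0\in L^1$, and $k_0=0$ a.e.\ on $\{n_0=0\}$. The moments of any nonzero $\varrho\in\calE^+$ have these properties. We define $\theta_0$ from the constraints by the first expression in \eqref{theta}, and set
\begin{align*}
\calA&=\{\varrho\in\calE^+:\ n[\varrho]=n_0,\ u[\varrho]=u_0,\ k[\varrho]=k_0\},\\
\calB&=\{\varrho\in\calE^+:\ n[\varrho]=n_0,\ u[\varrho]=u_0,\ k[\varrho]\le k_0\}.
\end{align*}
In these definitions the last conditions can be replaced by $\theta[\varrho]=\theta_0$ and $\theta[\varrho]\le\theta_0$. The constraints are admissible if $\calA\ne\emptyset$. To keep the entropy finite we assume, when minimizing, that
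\begin{equation}\label{conf}
n_0\log n_0\in L^1(\Omega).
\end{equation}
This is automatic on $\Tm^d$. On $\Rm^d$ it holds if, for instance, $|x|^2n_0\in L^1$.

\section{Main results}\label{main}

\begin{theorem}\label{th1}
Let $d=1$.

(i) The constraints are admissible if and only if $\theta_0\ge0$ a.e.\ on $\{n_0>0\}$ and, in the case where $\Omega=\Tm$ and $n_0$ has no zero,
\begin{equation}\label{hol}
\int_\Tm\sqrt{\theta_0}\,dx\ge\sqrt{\omega(2\pi-\omega)},\qquad \omega\in[0,2\pi),\quad \omega\equiv\int_\Tm u_0\,dx\pmod{2\pi}.
\end{equation}

(ii) For all admissible constraints satisfying \eqref{conf}, $S$ has a unique minimizer in $\calA$.
\end{theorem}

The necessity of \eqref{hol} is the isoholonomic inequality of H\"ornedal and S\"onnerborn \cite{HS}, which goes back to a problem of Montgomery \cite{Mont}. We include a short proof valid at our level of regularity.

\begin{theorem}\label{th2}
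Let $d\ge2$ and assume \eqref{conf}. Suppose that $n_0=0$ a.e.\ outside an open set $O$, and that:
\begin{itemize}
\item[(R)] on $O$, $n_0$ is positive and locally H\"older continuous, $u_0$ is $C^1$, and $\theta_0$ is continuous;
\item[(F)] $\calB\neq\emptyset$, and for each $x\in O$ with $\theta_0(x)>0$ there are $\sigma\in\calB$ and $\delta_0>0$ such that $\theta[\sigma]\le\theta_0-\delta_0$ near $x$.
\end{itemize}
Then the constraints are admissible, and $S$ has a unique minimizer in $\calA$.
\end{theorem}

Since $O$ may omit a closed null set, shocks are allowed, and so is vacuum. Condition (F) holds in two basic cases. The first is a potential flow with any continuous $\theta_0\ge0$: if $n_0$ and $u_0$ are the moments of a single wave function, for instance if $u_0=0$, take for $\sigma$ that pure state, whose temperature is zero. The second is $k_0=k_1+\lambda n_0$, where $(n_0,u_0,k_1)$ is admissible and $\lambda>0$.

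\begin{theorem}\label{th3}
Let $d\ge2$, and let $\Omega=\Tm^d$ or $\Rm^d$. There are admissible constraints with $n_0>0$, $u_0=0$, and $|x|^2n_0\in L^1$ if $\Omega=\Rm^d$, such that $\inf_\calA S$ is finite and is not attained. On $\Tm^d$ with $d\ge3$, one can take $n_0\equiv1$ and $k_0$ bounded below by a positive constant.
\end{theorem}

The examples on $\Rm^d$ satisfy the hypotheses of \cite[Theorems 2.8 and 2.9]{DP2} with the potential $V=1+|x|^2$. The examples with $n_0\equiv1$ satisfy every hypothesis of Theorem \ref{th2} except the continuity of $\theta_0$, which therefore cannot be dropped. We do not settle the case of admissible constraints that satisfy (R) but not (F), nor whether a two-dimensional counterexample can have a smooth density.

\paragraph{Outline of the proofs.} We use two lemmas, both proved in the Appendix.

\begin{lemma}\label{relax}
If \eqref{conf} holds and $\calB\ne\emptyset$, then $S$ is finite on $\calB$ and has a unique minimizer there.
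\end{lemma}

\begin{lemma}\label{mult}
Let $\Psi$ represent $\varrho\in\calE^+$. Let $m$ be a Hilbert-valued $H^1_{\rm loc}$ map with $|m|=1$ and $n[\varrho]|\nabla m|^2\in L^1$. Set $u_m=\Im\langle m,\nabla m\rangle$ and $\theta_m=|\nabla m|^2-|u_m|^2$. Then $\Psi\otimes m$ represents an operator $\varrho^m\in\calE^+$ with
\[
n[\varrho^m]=n[\varrho],\quad u[\varrho^m]=u[\varrho]+u_m,\quad\theta[\varrho^m]=\theta[\varrho]+\theta_m,\quad S(\varrho^m)\le S(\varrho).
\]
\end{lemma}

In particular, $m=(\cos f,\sin f)$ raises the temperature by $|\nabla f|^2$ and leaves $n$ and $u$ unchanged. In dimension one every nonnegative function has this form, which leads to Theorem \ref{th1}.

For Theorem \ref{th2}, suppose that the minimizer in $\calB$ leaves energy unused at a Lebesgue point. Averaging over measure-preserving deformations spreads this slack over a ball, at the price of a much smaller excess on a larger ball. A convex combination over nested balls cancels all the excesses but the outermost one, which is absorbed by (F). The entropy gained in the innermost ball then gives a contradiction.

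For Theorem \ref{th3}, we remove from a cube finer and finer strips whose slopes tend to zero, leaving a set $E$ of positive measure. Prescribing $k$ outside $E$ controls the horizontal derivatives on $E$ and bounds the entropy, but does not bound the vertical energy on $E$. We construct the optimal state for these partial constraints, and show that its kinetic energy is finite. Raising $k_0$ on $E$ above that of the optimal state leaves the infimum unchanged and destroys attainment.

\section{Proofs}\label{proofs}

\subsection{Proof of Theorem \ref{th1}}

In dimension one $n_0$ is continuous, so $I=\{n_0>0\}$ is open. A continuous $L^2$ function that vanishes outside $I$, and is locally absolutely continuous in $I$ with derivative in $L^2(I)$, belongs to $H^1(\Omega)$. Hence Lemma \ref{mult} applies to maps $m\in H^1_{\rm loc}(I)$ with $n_0|m'|^2\in L^1(I)$.

\paragraph{Step 1: Existence.} Let $\varrho\in\calB$ and $g=\theta_0-\theta[\varrho]\ge0$. Then $n_0g\in L^1(I)$. If $I\neq\Tm$, let $f$ be a primitive of $\sqrt g$ on each component of $I$. If $I=\Tm$, take $f'=\sqrt g$ on $(0,a)$ and $f'=-\sqrt g$ on $(a,1)$, with $a$ chosen so that $f$ is periodic. For $m=(\cos f,\sin f)$, Lemma \ref{mult} gives
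\[
\varrho^m\in\calA,\qquad S(\varrho^m)\le S(\varrho).
\]
If $\varrho$ is the minimizer of Lemma \ref{relax}, then $\varrho^m=\varrho$ by uniqueness. This proves (ii). It also shows that $\calA\ne\emptyset$ if and only if $\calB\ne\emptyset$.

\paragraph{Step 2: The conditions in (i) are necessary.} The inequality $\theta_0\ge0$ follows from \eqref{theta}. Suppose that $I=\Tm$, and let $\ell=\int_\Tm\sqrt{\theta_0}$. If $\sqrt{n_0}\Phi$ represents an element of $\calA$, the curve $\Xi(x)=e^{-i\int_0^xu_0}\Phi(x)$ satisfies
\[
|\Xi|=1,\qquad\langle\Xi,\Xi'\rangle=0,\qquad|\Xi'|=\sqrt{\theta_0},\qquad\Xi(1)=e^{-i\omega}\Xi(0).
\]
Reparametrize it by $t=(\ell+\eps)^{-1}\int_0^x(\sqrt{\theta_0}+\eps)$, so that its speed is at most $\ell+\eps$. Expand $\Xi=\sum_{p\in\Zm}c_pe^{i\xi_pt}$ with $\xi_p=2\pi p-\omega$. Then
\[
\sum_p|c_p|^2=1,\qquad\sum_p\xi_p|c_p|^2=0,\qquad\sum_p\xi_p^2|c_p|^2\le(\ell+\eps)^2 .
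\]
We have $(\xi_p+\omega)(\xi_p+\omega-2\pi)=4\pi^2p(p-1)\ge0$. Summing against $|c_p|^2$ and letting $\eps\to0$ gives \eqref{hol}.

\paragraph{Step 3: They are sufficient.} By Step 1, we need only find an element of $\calB$. If $I\ne\Tm$, or if $\omega=0$, take the pure state $\sqrt{n_0}e^{i\int u_0}$, with any choice of primitive on each component of $I$. Its temperature is zero. Otherwise $\ell>0$, and we set $\pi_0=\omega/2\pi$, $t(x)=\ell^{-1}\int_0^x\sqrt{\theta_0}$ and
\[
\Psi(x)=\sqrt{n_0(x)}\,e^{i\int_0^xu_0}\Big(\sqrt{1-\pi_0}\,e^{-i\omega t(x)},\ \sqrt{\pi_0}\,e^{i(2\pi-\omega)t(x)}\Big).
\]
This map is periodic, with density $n_0$, velocity $u_0$, and temperature $\omega(2\pi-\omega)\ell^{-2}\theta_0\le\theta_0$. \qed

\subsection{Proof of Theorem \ref{th2}}

Let $\varrho$ be the minimizer of $S$ in $\calB$, and let $\theta=\theta[\varrho]$. It suffices to show that $\theta=\theta_0$ a.e.\ in $O$. If not, $\theta$ has a Lebesgue point in $O$, which we take as the origin, such that
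\[
2\delta:=\theta_0(0)-\theta(0)>0 .
\]

\begin{lemma}\label{local}
For every $\eta\in(0,\delta)$ there is $c>0$ such that, for all small $r>0$, some $\varrho_r\in\calE^+$ with density $n_0$ and velocity $u_0$ satisfies
\[
\theta[\varrho_r]\le\theta_0+\eta\one_{B_{6r}}-\delta\one_{B_r},\qquad S(\varrho_r)\le S(\varrho)-c\,r^{2d+2}.
\]
\end{lemma}

\paragraph{Step 1: The lemma implies the theorem.} Let $K=6^{2d+3}$ and $\eta=\delta/K$. Since $\theta_0(0)>0$, condition (F) gives $\sigma\in\calB$ and $\delta_0>0$ with $\theta[\sigma]\le\theta_0-\delta_0$ on $B_{6r_0}$, for a small $r_0$ that we now fix. With $r_j=6^{-j}r_0$, the following sum telescopes:
\[
\sum_{j=0}^JK^j\big(\eta\one_{B_{6r_j}}-\delta\one_{B_{r_j}}\big)=\eta\one_{B_{6r_0}}-K^J\delta\one_{B_{r_J}} .
\]
Hence the convex combination of $\sigma,\varrho_{r_0},\dots,\varrho_{r_J}$ with weights proportional to $\eta/\delta_0,1,K,\dots,K^J$ belongs to $\calB$. By the convexity of $S$ and the minimality of $\varrho$,
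\[
\frac\eta{\delta_0}\big(S(\sigma)-S(\varrho)\big)\ge cK^Jr_J^{2d+2}=c\,6^Jr_0^{2d+2}.
\]
This fails for large $J$.

It remains to prove Lemma \ref{local}. Below, $\eps\in(0,1)$ is a small parameter, $r$ is small in terms of $\eps$, and $C$ depends on neither. Let $\sqrt{n_0}\Phi$ represent $\varrho$. By \eqref{theta} and (R), $\Phi$ is Lipschitz near $0$.

\paragraph{Step 2: Measure-preserving deformations.} By the theorem of Dacorogna and Moser \cite[Theorem 1]{DM}, a positive H\"older function on a closed ball is, up to a constant factor, the Jacobian of a $C^1$ diffeomorphism. Composing with an affine map, we get a $C^1$ diffeomorphism $\kappa$ near $0$ with $\kappa(0)=0$, $D\kappa(0)=\mathrm{Id}$ and $\det D\kappa=n_0/n_0(0)$.

Fix $\beta\in C_c^\infty(B_4)$ equal to $1$ on $B_3$. For $y\in B_\eps$, the vector field with components
\[
\frac1{d-1}\sum_{l=1}^d\partial_{z_l}\big(\beta(z)(y_iz_l-z_iy_l)\big),\qquad i=1,\dots,d,
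\]
is divergence free and equals $y$ on $B_3$. Its time-one flow $R_y$ preserves volume, satisfies $|DR_y-\mathrm{Id}|\le C\eps$, and is the translation by $y$ on $B_2$. Let
\[
T_y(x)=\kappa^{-1}\big(rR_y(\kappa(x)/r)\big),
\]
extended by the identity. This $C^1$ diffeomorphism preserves the measure $n_0\,dx$ and is the identity outside $B_{5r}$. Moreover,
\begin{equation}\label{Ty}
|DT_y-\mathrm{Id}|\le C\eps,\qquad T_y(x)=\kappa^{-1}(\kappa(x)+ry)\quad\text{for }x\in B_r .
\end{equation}
The map $\sqrt{n_0}\,\Phi\circ T_y$ is the image of $\sqrt{n_0}\Phi$ under the unitary operator $\psi\mapsto(\det DT_y)^{1/2}\psi\circ T_y$. It therefore represents an operator with entropy $S(\varrho)$. Its density is $n_0$ and its velocity is $(DT_y)^{\mathsf T}u_0\circ T_y$. By the last expression in \eqref{theta}, its temperature is at most $\theta\circ T_y+C\eps\one_{B_{5r}}$.

\paragraph{Step 3: Restoring the current.} Write $T=T_y$, and denote components by $T^i$ and $u_0^i$. Let $\zeta\in C^\infty_c(B_{6r})$ equal $1$ on $B_{5r}$, with $|\zeta|+r|\nabla\zeta|\le C$. Then
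\begin{align*}
u_0-(DT)^{\mathsf T}u_0\circ T=\sum_{i=1}^d\Big[&(u_0^i-u_0^i\circ T)\,\nabla(\zeta x_i)+\zeta\big(u_0^i\circ T-u_0^i(0)\big)\nabla(x_i-T^i)\\
&+\nabla\big(u_0^i(0)(x_i-T^i)\big)\Big].
\end{align*}
The third term is a gradient $\nabla f$. It equals $u_m$ for $m=e^{if}$, and then $\theta_m=0$.

The first two terms have the form $a\nabla b$, with $a$ and $b$ supported in $B_{6r}$. By \eqref{Ty} and the continuity of $\nabla u_0$, one factor has Lipschitz constant at most $C\eps$ and the other at most $C$. Replacing $(a,b)$ by $(\lambda a,b/\lambda)$, we make both constants at most $C\sqrt\eps$. In particular $|a|\le1/4$. The map
\[
m=\Big(\sqrt{\tfrac12+a}\;e^{ib/2},\ \sqrt{\tfrac12-a}\;e^{-ib/2}\Big)
\]
satisfies
\[
u_m=a\nabla b,\qquad\theta_m\le\frac{|\nabla a|^2}{1-4a^2}+\frac{|\nabla b|^2}4\le C\eps\one_{B_{6r}} .
\]
Applying Lemma \ref{mult} once for each term, we obtain an operator $\sigma_y$, depending measurably on $y$, with density $n_0$, velocity $u_0$, and
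\[
S(\sigma_y)\le S(\varrho),\qquad\theta[\sigma_y]\le\theta\circ T_y+C\eps\one_{B_{6r}} .
\]

\paragraph{Step 4: Averaging and lowering the entropy.} Let $\bar\sigma$ be the average of $\sigma_y$ over $y\in B_\eps$. By convexity, $S(\bar\sigma)\le S(\varrho)$. Since $\theta\le\theta_0$ and $\theta_0$ is continuous, $\theta[\bar\sigma]\le\theta_0+C\eps\one_{B_{6r}}$. For $x\in B_r$, \eqref{Ty} gives
\[
\frac1{|B_\eps|}\int_{B_\eps}|\theta(T_yx)-\theta(0)|\,dy\le\frac C{(\eps r)^d}\int_{B_{5r}}|\theta-\theta(0)|\,dx ,
\]
which tends to $0$ with $r$. So $\theta[\bar\sigma]\le\theta_0-2\delta+C\eps$ on $B_r$. We fix $\eps$ so that these errors $C\eps$ are at most $\eta$.

Let $f=\sqrt\delta\,(r-|x|)_+$ and $\varrho_r=\bar\sigma^m$, with $m=(\cos f,\sin f)$. Then $\theta[\varrho_r]=\theta[\bar\sigma]+\delta\one_{B_r}$ satisfies the required bound. Also $\varrho_r$ is the average of the two operators $e^{\pm if}\bar\sigma e^{\mp if}$, so the convexity inequality \eqref{sconv} gives
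\[
S(\varrho_r)\le S(\bar\sigma)-\frac1{2\|n_0\|_{L^1}}\iint\sin^2\big(f(x)-f(x')\big)\,|\bar\sigma(x,x')|^2\,dx\,dx' .
\]
If $\sqrt{n_0}\bar\Phi$ represents $\bar\sigma$, then $|\bar\Phi|=1$ and $|\nabla\bar\Phi|\le C$ on $B_r$. Hence $|\bar\sigma(x,x')|\ge n_0(0)/2$ on $B_r\times B_r$ for small $r$. Integrating only over $|x|<r/4$ and $3r/4<|x'|<r$, we see that the double integral is at least $cr^{2d+2}$. This proves the lemma and the theorem. \qed

\subsection{Proof of Theorem \ref{th3}}

Set $w=1$ and $L=-\Delta$ on $\Tm^d$, and $w=e^{-|x|^2}$ and $L=-\Delta+|x|^2-d$ on $\Rm^d$. We write representatives as $\Psi=\sqrt w\,X$. The norm of $L^2(w\,dx)$ is denoted by $\|\cdot\|$, and $H^1_w$ is the corresponding Sobolev space. Then $\|\nabla X\|^2=\Tr(L\varrho)$. The function $w|\nabla X|^2-2k[\varrho]$ depends only on $n=n[\varrho]$: it is $0$ on $\Tm^d$ and $x\cdot\nabla n+|x|^2n$ on $\Rm^d$.

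We prove the two assertions together, with
\begin{align*}
\text{Case I:}\quad&\calC=\{\varrho\in\calE^+:\ \Tr(L\varrho)<\infty\},\\
\text{Case II:}\quad&\calC=\{\varrho\in\calE^+:\ n[\varrho]=1\},\qquad\Omega=\Tm^d,\ d\ge3.
\end{align*}

\paragraph{Step 1: Anisotropic free energies.} Let $\nabla'$ be the gradient with its second component replaced by zero. For measurable $b:\Omega\to[0,1]$, put
\[
Q_b(\varrho)=\int_\Omega\big(|\nabla'X|^2+b|\partial_2X|^2\big)w\,dx,\qquad F_b=Q_b+S .
\]
We also write $Q_b(X)$. If $b\ge c>0$, the Gibbs inequality \eqref{gibbs} gives
\begin{equation}\label{coer}
F_b(\varrho)\ge\Tr\varrho+\tfrac c2\Tr(L\varrho)-\Tr e^{1-cL/2}.
\end{equation}
By Lemma \ref{compact} and strict convexity, $F_b$ then has a unique minimizer $\varrho_b$ in $\calC$. By uniqueness its kernel is real, so it carries no current.

In Case I, $\varrho_b=e^{-H_b}$, where $H_b$ is the self-adjoint operator of the form $Q_b$. On $\Tm^d$, the functions $\cos2\pi x_1$ and $\sin2\pi x_1$ are eigenfunctions of $H_b$ with eigenvalue $4\pi^2$, whatever $b$ is. On $\Rm^d$, the same is true of $\sqrt w$ and $x_1\sqrt w$, with eigenvalues $0$ and $2$. Let $\chi$ be the corresponding rank two part of $e^{-H_b}$. It does not depend on $b$, and $\chi\le\varrho_b$. Its temperature is $4\pi^2$ on $\Tm^d$, and $(\partial_1\arctan c'x_1)^2$, for some $c'>0$, on $\Rm^d$. Let $\chi_0$ be the pure state with wave function $\sqrt{n[\chi]}$.

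In Case II, our coefficients $b$ will not depend on $x_d$. Let $\Gamma=e^{\partial_d^2}/\Tr e^{\partial_d^2}$, acting on $L^2(\Tm)$. If $\varrho\in\calC$ has partial trace $\varrho'$ on $L^2(\Tm^{d-1})$, then $\varrho'\otimes\Gamma\in\calC$. Moreover $F_b(\varrho'\otimes\Gamma)\le F_b(\varrho)$, by the subadditivity of the entropy \cite{Wehrl} and the Gibbs principle in the variable $x_d$. So $\varrho_b=\varrho_b'\otimes\Gamma$.

These properties pass to limits in $\calJ_1$. Hence any such limit $\varrho_*\in\calC$ of operators $\varrho_b$ carries no current and has the following property:
\begin{equation}\label{dom}
\begin{gathered}
\text{there are }\chi,\chi_0\in\calC\text{ without current such that }\chi\le\varrho_*,\quad n[\chi]=n[\chi_0]>0,\\
\text{and }\vartheta:=\theta[\chi]-\theta[\chi_0]\text{ is bounded, continuous and positive.}
\end{gathered}
\end{equation}
In Case II, take $\chi=\varrho_*=\varrho_*'\otimes\Gamma$ and $\chi_0=\varrho_*'\otimes|1\rangle\langle1|$. Then $\vartheta$ is the constant $\Tr(-\partial_d^2\Gamma)$.

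\paragraph{Step 2: Lamination.} Let $D=(0,\frac12)^2\times\Tm^{d-2}$ on the torus, and $D=(0,\frac12)^d$ in $\Rm^d$. Set $\alpha_j=2^{-j}$ and $c_j=16^{-j-2}$. For $j\ge1$, define $\varphi_j$ by
\begin{equation}\label{harm}
\frac1{c_{j-1}+\alpha_j^2}=\frac{\varphi_j}{1+\alpha_j^2}+\frac{1-\varphi_j}{c_j+\alpha_j^2}.
\end{equation}
Thus
\[
0<\varphi_j=\frac{(c_{j-1}-c_j)(1+\alpha_j^2)}{(1-c_j)(c_{j-1}+\alpha_j^2)}\le\frac{4^{-j}}8 .
\]
Given periods $h_j>0$, to be chosen in Step 3, let $z_j(x)=(x_2-\alpha_jx_1)/h_j$ on $D$. Starting from $E_0=D$, define
\[
U_j=\{x\in E_{j-1}:\ z_j(x)\in[0,\varphi_j]+\Zm\},\qquad E_j=E_{j-1}\setminus U_j,\qquad E=\bigcap_jE_j .
\]
The sets $E_j$ are open. Let $b_j=c_j$ on $E_j$ and $b_j=1$ elsewhere. Then $b_j\to b_\infty:=\one_{\Omega\setminus E}$ pointwise. Let $\varrho_j=\varrho_{b_j}$, with canonical representative $\sqrt w\,X_j$.

Introduce the orthogonal vectors $\tau_j=e_1+\alpha_je_2$ and $\nu_j=e_2-\alpha_je_1$, and set
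\[
q_j=\frac{b_{j-1}+\alpha_j^2}{b_j+\alpha_j^2},\qquad P_jp=p+(q_j-1)p_2\nu_j .
\]
Outside $E_{j-1}$ we have $q_j=1$. On $E_{j-1}$, $q_j$ is a $1$-periodic function of $z_j$, with mean $1$ by \eqref{harm}. It satisfies $0\le q_j\le\alpha_j$ on $U_j$ and $1\le q_j\le(1-\varphi_j)^{-1}$ on $E_j$. Hence $(q_j-1)^2$ has mean at most $2\varphi_j$. With $a_j=\mathrm{diag}(1,b_j,1,\dots,1)$, a direct computation gives
\begin{equation}\label{flux}
a_jP_jp=a_{j-1}p-\alpha_j(q_j-1)p_2\tau_j .
\end{equation}

Fix $h_1,\dots,h_{j-1}$ and let $h=h_j\to0$. If $r$ is bounded, $1$-periodic and of mean zero, then $r^h:=\one_{E_{j-1}}r(z_j)$ tends to $0$ weakly-$*$ in $L^\infty$. Moreover,
\begin{equation}\label{divcurl}
r^h\partial_vY^h\rightharpoonup0\quad\text{in }L^2(w\,dx),\qquad v\in\{\tau_j,e_3,\dots,e_d\},
\end{equation}
whenever $Y^h$ is bounded in $H^1_w$ and converges in $L^2(w\,dx)$. Indeed, $\partial_vz_j=0$, so for a test function $\xi$ compactly supported in $E_{j-1}$,
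\[
\int r^h\langle\xi,\partial_vY^h\rangle\,dx=-\int r^h\langle\partial_v\xi,Y^h\rangle\,dx\longrightarrow0 .
\]

\begin{lemma}\label{lam}
As $h_j\to0$, we have $\|X_j-X_{j-1}\|+\|\nabla X_j-P_j\nabla X_{j-1}\|\to0$.
\end{lemma}

\begin{proof}
Let $Y\in H^1_w$ be fixed. By \eqref{flux} and $\tau_j\cdot\nu_j=0$, the difference $\langle P_j\nabla Y,a_jP_j\nabla Y\rangle-\langle\nabla Y,a_{j-1}\nabla Y\rangle$ is $q_j-1$ times a function in $L^1(w\,dx)$ that does not depend on $h$. Hence
\begin{equation}\label{enlim}
\int\langle P_j\nabla Y,a_jP_j\nabla Y\rangle w\,dx\longrightarrow Q_{b_{j-1}}(Y).
\end{equation}

Let $R$ be a periodic primitive of $q_j-1$, viewed as a function of $z_j$. For $\xi\in C_c^\infty(E_{j-1};\fh)$, set $Y^h=X_{j-1}+hR(z_j)\xi$. Then $Y^h\to X_{j-1}$ in $L^2(w\,dx)$, and
\[
\|\nabla Y^h-P_j\nabla X_{j-1}\|\le C\|\xi-\one_{E_{j-1}}\partial_2X_{j-1}\|+O(h).
\]
In Case II we use $Y^h/|Y^h|$ as a competitor instead of $Y^h$. Since $|Y^h|=1+O(h)$ uniformly, this multiplies $Q_{b_j}$ by at most $1+O(h)$. The entropies of the competitors converge to $S(\varrho_{j-1})$ by Lemma \ref{compact}. Using \eqref{enlim}, and then letting $\xi\to\one_{E_{j-1}}\partial_2X_{j-1}$, we find
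\begin{equation}\label{upper}
\limsup_{h\to0}F_{b_j}(\varrho_j)\le F_{b_{j-1}}(\varrho_{j-1}).
\end{equation}

By \eqref{coer} and Lemma \ref{compact}, every sequence $h\to0$ has a subsequence along which $\varrho_j\to\sigma\in\calC$ in $\calJ_1$ and $S(\varrho_j)\to S(\sigma)$. Along it, $X_j\to Y$ strongly in $L^2(w\,dx)$ and weakly in $H^1_w$, where $\sqrt w\,Y$ is the canonical representative of $\sigma$. By \eqref{flux} and \eqref{divcurl},
\[
\int\langle\nabla X_j,a_jP_j\nabla Y\rangle w\,dx\longrightarrow Q_{b_{j-1}}(Y).
\]
Expanding the square and using \eqref{enlim} and $a_j\ge c_j$, we get
\[
c_j\|\nabla X_j-P_j\nabla Y\|^2\le Q_{b_j}(X_j)-Q_{b_{j-1}}(Y)+o(1).
\]
Together with \eqref{upper}, this gives
\[
F_{b_{j-1}}(\sigma)+c_j\limsup\|\nabla X_j-P_j\nabla Y\|^2\le F_{b_{j-1}}(\varrho_{j-1}).
\]
So $\sigma=\varrho_{j-1}$ and $Y=X_{j-1}$, and the lemma follows.
\end{proof}

\paragraph{Step 3: Choice of the periods.} Let $\mu_j=\varphi_j^{-1}\one_{U_j}$ and $\eps_j=2^{-j}\min_{i\le j}\sqrt{\varphi_i}$. Fix a dense sequence $(\xi_i)$ of scalar functions in $L^2(w\,dx)$. Let $\eta_j:\Rm\to[0,1]$ be smooth and $1$-periodic, equal to $0$ on $[0,\varphi_j]$ and to $1$ outside $(-\varphi_j/2,3\varphi_j/2)+\Zm$. Its mean $\bar\eta_j$ is at least $1-2\varphi_j$. For $0\le l\le j$, define on $D$
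\[
f_{l,j}(x)=\int_0^{x_2}\prod_{l<i\le j}\eta_i\big(z_i(x_1,y)\big)\,dy,\qquad\text{so that } f_{l,l}=x_2 .
\]
We choose $h_1,h_2,\dots$ successively, each small enough that:
\begin{itemize}
\item[(a)] $\|X_j-X_{j-1}\|+\|\nabla X_j-P_j\nabla X_{j-1}\|\le\eps_j$;
\item[(b)] $\|(q_j-1)\partial_2X_{j-1}\|\le2\sqrt{\varphi_j}\,\|\nabla X_{j-1}\|+\eps_j$;
\item[(c)] $|\int(\mu_j-\one_{E_{j-1}})Gw\,dx|\le\eps_j$ for $G=|\nabla'X_{j-1}|^2$, $|\partial_2X_{j-1}|^2$, $|\xi_1|^2,\dots,|\xi_j|^2$;
\item[(d)] $|\int(\mu_j-\one_{E_{j-1}})\overline{\xi_i}\,\partial_v\psi\,w\,dx|\le\eps_j\|\psi\|_{H^1_w}$ for $i\le j$, $v\in\{\tau_j,e_3,\dots,e_d\}$ and all scalar $\psi\in H^1_w$;
\item[(e)] $|\{x\in D:\eta_j(z_j)\ne1\}|\le3\varphi_j|D|$;
\item[(f)] $|\partial_1f_{l,j}-\bar\eta_j\partial_1f_{l,j-1}|\le3\alpha_j$ on $D$ for all $l<j$.
\end{itemize}
Condition (a) is Lemma \ref{lam}. Conditions (b), (c) and (e) follow from the weak convergence of periodic functions to their means. Condition (d) follows from \eqref{divcurl} and the compact embedding of scalar $H^1_w$ in $L^2(w\,dx)$. For (f), let $G=\prod_{l<i<j}\eta_i(z_i)$ and $r=\eta_j-\bar\eta_j$. An integration by parts gives
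\[
\partial_1f_{l,j}-\bar\eta_j\partial_1f_{l,j-1}=\int_0^{x_2}(\partial_1G+\alpha_j\partial_2G)\,r(z_j)\,dy-\alpha_j\big[G\,r(z_j)\big]_{y=0}^{y=x_2}.
\]
The integral is $O(h_j)$ uniformly, and the last term is at most $2\alpha_j$ in absolute value.

\paragraph{Step 4: The limit state and its optimality.} By (a) and (b),
\[
\|\nabla X_j-\nabla X_{j-1}\|\le3\eps_j+3\sqrt{\varphi_j}\,\|\nabla X_{j-1}\| .
\]
Since $\sum_j\sqrt{\varphi_j}<\infty$, the sequence $X_j$ converges strongly in $H^1_w$ to some $X_*$. Then $\varrho_j\to\varrho_*\in\calC$ in $\calJ_1$, where $\varrho_*$ is represented by $\sqrt w\,X_*$. Passing to the limit in $F_{b_j}(\varrho_j)\le F_{b_j}(\sigma)$ shows that $\varrho_*$ minimizes $F_{b_\infty}$ in $\calC$. By strict convexity, it is the only minimizer.

We claim that, for every $X\in H^1_w$,
\begin{equation}\label{strips}
\int_E|\nabla'X|^2w\le\liminf_{j\to\infty}\int\mu_j|\nabla X|^2w,\qquad\limsup_{j\to\infty}\int\mu_j|\nabla X_*|^2w\le\int_E|\nabla'X_*|^2w .
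\end{equation}
For a scalar $\psi\in H^1_w$, conditions (c) and (d) give
\[
\int\mu_j|\partial_{\tau_j}\psi|^2w\ge2\Re\int\mu_j\overline{\xi_i}\,\partial_{\tau_j}\psi\,w-\int\mu_j|\xi_i|^2w\ \longrightarrow\ 2\Re\int_E\overline{\xi_i}\,\partial_1\psi\,w-\int_E|\xi_i|^2w .
\]
The supremum over $i$ of the limit is $\int_E|\partial_1\psi|^2w$. The same argument applies to $\partial_3,\dots,\partial_d$. Summing over these directions and over the components of $X$, and using Fatou's lemma and $|\tau_j|\to1$, we get the first inequality.

For the second, note that $P_i=\mathrm{Id}$ on $U_j$ when $i>j$. By (a),
\[
\big\|\sqrt{\mu_j}\,(\nabla X_*-P_j\nabla X_{j-1})\big\|\le\varphi_j^{-1/2}\sum_{i\ge j}\eps_i\le2^{1-j}.
\]
On $U_j$ we have $|P_j\nabla X_{j-1}|\le|\nabla'X_{j-1}|+2\alpha_j|\partial_2X_{j-1}|$. The second inequality now follows from (c) and the strong convergence of $X_j$.

Suppose that $\sigma\in\calC$, represented by $\sqrt w\,X$, has the same density as $\varrho_*$ and the same kinetic energy outside $E$. Then $|\nabla X|=|\nabla X_*|$ outside $E$, and in particular on every $U_j$. By \eqref{strips}, $Q_{b_\infty}(\sigma)\le Q_{b_\infty}(\varrho_*)$. Since $\varrho_*$ is the unique minimizer of $F_{b_\infty}$, we conclude that
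\begin{equation}\label{strict}
n[\sigma]=n[\varrho_*],\quad k[\sigma]=k[\varrho_*]\text{ outside }E,\quad\sigma\ne\varrho_*\quad\Longrightarrow\quad S(\sigma)>S(\varrho_*).
\end{equation}

\paragraph{Step 5: Adding energy on $E$.} The function $\gamma=\prod_{j\ge1}\eta_j(z_j)$ vanishes on $D\setminus E$. By (e) and $\sum_j3\varphi_j\le1/8$, it equals $1$ on a set of positive measure. Choose $\zeta\in C_c^\infty(D)$, with $0\le\zeta\le1$, such that $g:=\zeta^2\gamma^2$ is not zero almost everywhere. Note that $g=0$ outside $E$.

\begin{lemma}\label{flex}
Let $\vartheta$ be bounded, continuous and positive on $\Omega$. For every $\lambda>0$ there is a Hilbert-valued Lipschitz map $m$ with $|m|=1$, $u_m=0$ and $\theta_m=\vartheta+\lambda g$.
\end{lemma}

\begin{proof}
By (f) and induction, $|\partial_1f_{l,j}|\le3\sum_{i>l}\alpha_i=3\alpha_l$. Hence
\[
|\partial_1f_{l,j}-\partial_1f_{l,j-1}|\le3\alpha_j+6\varphi_j,
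\]
and $\partial_1f_{l,j}$ converges uniformly as $j\to\infty$. So $f_l=\lim_jf_{l,j}$ is Lipschitz on $D$, the function $\partial_1f_l$ is continuous and bounded by $3\alpha_l$, and $\partial_2f_l=\prod_{i>l}\eta_i(z_i)$ a.e.

Let $A=\sqrt\lambda\,\zeta\prod_{i\le l}\eta_i(z_i)\in C_c^\infty(D)$ and, for $N>\sqrt\lambda$,
\[
m_1=\Big(\sqrt{1-A^2/N^2},\ \frac AN\cos(Nf_l),\ \frac AN\sin(Nf_l)\Big).
\]
This is a real unit vector, and
\[
|\nabla m_1|^2=\lambda g+e,\qquad e=A^2(\partial_1f_l)^2+\frac{|\nabla A|^2}{N^2-A^2}.
\]
The function $e$ is continuous and supported in the support of $\zeta$. Choosing first $l$ and then $N$ large, we get $e\le\vartheta$.

Now apply Theorem \ref{th2} with density $w$, zero velocity and temperature $\vartheta-e$. Condition (F) holds with the pure state $\sqrt w$. We obtain an operator with a representative $\sqrt w\,m_2$, where $|m_2|=1$, $u_{m_2}=0$ and $|\nabla m_2|^2=\vartheta-e$. Take $m=m_1\otimes m_2$.
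\end{proof}

\paragraph{Step 6: Conclusion.} Let $\chi,\chi_0,\vartheta$ be as in \eqref{dom}, and define
\[
n_0=n[\varrho_*],\qquad u_0=0,\qquad k_0=k[\varrho_*]+\tfrac12n[\chi]\,g .
\]
Then $n_0\ge n[\chi]>0$, and $|x|^2n_0\in L^1$ on $\Rm^d$ because $\Tr(L\varrho_*)<\infty$. In particular $\calA\subset\calC$. In Case II, $n_0=1$ and $k_0\ge\vartheta/2$.

For $\lambda\ge1$, take $m$ from Lemma \ref{flex}. By Lemma \ref{mult}, $\chi_0^m$ has density $n[\chi]$, no current, and temperature $\theta[\chi]+\lambda g$. Since $\chi\le\varrho_*$, the operator
\[
\sigma_\lambda=\varrho_*+\lambda^{-1}(\chi_0^m-\chi)
\]
is nonnegative, and by linearity of the moments it belongs to $\calA$. So the constraints are admissible.

As $\lambda\to\infty$, $\sigma_\lambda\to\varrho_*$ in $\calJ_1$, while $\Tr(L\sigma_\lambda)$ stays constant. By Lemma \ref{compact}, $S(\sigma_\lambda)\to S(\varrho_*)$. On the other hand $\varrho_*\notin\calA$, because $g\ne0$. So \eqref{strict} gives $S(\sigma)>S(\varrho_*)$ for every $\sigma\in\calA$. The infimum of $S$ over $\calA$ is therefore $S(\varrho_*)$, and it is not attained. \qed

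\section{Appendix}

We use two standard facts \cite{OP,Wehrl}. First, if $e^{-H}\in\calJ_1$, the relative entropy
\begin{equation}\label{gibbs}
S(\varrho)+\Tr(H\varrho)+\Tr e^{-H}\ \ge0
\end{equation}
is lower semicontinuous on $\calJ_1$ and vanishes only at $\varrho=e^{-H}$. Second, the trace of a convex function of $\varrho$ is convex in $\varrho$. Since $s(x)-x^2/2N$ is convex on $[0,N]$, it follows that
\begin{equation}\label{sconv}
S\Big(\frac{\varrho+\sigma}2\Big)\le\frac{S(\varrho)+S(\sigma)}2-\frac{\|\varrho-\sigma\|_{\calJ_2}^2}{8N}\qquad\text{if }\Tr\varrho,\ \Tr\sigma\le N .
\end{equation}

The next lemma is also classical; see \cite{Wehrl}.

\begin{lemma}\label{compact}
Let $L=-\Delta+V\ge0$, with $V$ locally bounded and bounded below, and suppose that $\Tr e^{-tL}<\infty$ for all $t>0$. Then the set $\{\varrho\in\calE^+:\Tr\varrho+\Tr(L\varrho)\le C\}$ is compact in $\calJ_1$, and $S$ is finite and continuous on it. Along a convergent sequence in this set, the canonical representatives converge strongly in $L^2$ and weakly in $H^1$.
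\end{lemma}

\begin{proof}
The set is compact because $L$ has compact resolvent, and $S$ is finite on it by \eqref{gibbs}. Let $\varrho_i\to\varrho$ in this set. The eigenvalues and the traces converge, and $s(x)-x\log C\le0$ on $[0,C]$. So Fatou's lemma gives $\limsup S(\varrho_i)\le S(\varrho)$. The lower semicontinuity of \eqref{gibbs} with $H=tL$ gives $\liminf S(\varrho_i)\ge S(\varrho)-tC$ for all $t>0$. The last assertion follows from the bound on the kinetic energy and the Powers--St{\o}rmer inequality $\|\sqrt\varrho-\sqrt\sigma\|_{\calJ_2}^2\le\|\varrho-\sigma\|_{\calJ_1}$ \cite{PS}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{relax}]
On $\Tm^d$, let $V=0$. On $\Rm^d$, let $V_0=-\log\min(1,n_0+e^{-|x|})$. Then $0\le V_0\le|x|$, and both $e^{-V_0}$ and $n_0V_0$ are integrable. By the lemma of de la Vall\'ee Poussin, there is an increasing superlinear function $G\ge0$ such that $V=G(V_0)$ satisfies $n_0V\in L^1$. The Golden--Thompson inequality \cite{Simon} gives, for all $t>0$,
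\[
\Tr e^{-t(-\Delta+V)}\le(4\pi t)^{-d/2}\int_{\Rm^d} e^{-tV}dx<\infty .
\]
In both cases, $\calB$ lies in one of the compact sets of Lemma \ref{compact}. It is closed: if representatives converge strongly in $L^2$ and weakly in $H^1$, then $n$ and $nu$ pass to the limit, and so does the inequality $k\le k_0$. Hence $S$ attains its minimum on the convex set $\calB$. The minimizer is unique by \eqref{sconv}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{mult}]
The Leibniz rule and $\Re\langle m,\nabla m\rangle=0$ give
\[
|\nabla(\Psi\otimes m)|^2=|\nabla\Psi|^2+n[\varrho]|\nabla m|^2+2n[\varrho]\,u[\varrho]\cdot u_m ,
\]
and the current of $\Psi\otimes m$ is $n[\varrho](u[\varrho]+u_m)$. The formulas for the moments follow.

Let $m_l$ be the components of $m$, acting by multiplication. Then $\varrho^m=\sum_lm_l\varrho\,\overline{m_l}$. Let $(\phi_p)$ and $(\phi_i')$ be orthonormal eigenbases of $\varrho$ and $\varrho^m$, with eigenvalues $\rho_p$ and $\rho_i'$. We have
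\[
\rho_i'=\sum_pD_{ip}\rho_p,\qquad D_{ip}=\sum_l|\langle\phi_i',m_l\phi_p\rangle|^2 .
\]
Since $\sum_l|m_l|^2=1$, all rows and columns of $(D_{ip})$ sum to one. Jensen's inequality gives $s(\rho_i')\le\sum_pD_{ip}s(\rho_p)$. Summing over $i$ yields $S(\varrho^m)\le S(\varrho)$. The sums can be exchanged because $s$ is nonpositive on $[0,\Tr\varrho]$ up to a linear term.
\end{proof}

\end{document}
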